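\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Riesz basis property of Bloch functions]{On the Riesz Basis Property of the
Bloch Functions of Multidimensional Non-Self-Adjoint Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the operator
\[
L_tu=-\Delta u+q(x)u,\qquad x\in\mathbb R^d,
\]
with a smooth complex periodic potential, acting in $L_2$ over a period cell under
the conditions $u(x+a)=e^{it\cdot a}u(x)$. For $d=1$ its root functions form a Riesz
basis unless the conditions are periodic or antiperiodic. We show that for $d\geq2$
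the answer is governed by the arithmetic of the lattice of periods.
\textsl{If the scalar products of the periods are commensurable, then for every
sufficiently smooth $q$ and almost every $t$ the spectrum of $L_t$ is simple and the
normalized eigenfunctions form a Riesz basis, without parentheses. For every other
lattice there are trigonometric polynomials $q$ for which the Riesz basis property
fails for all $t$.} For $d=2$ and an arbitrary lattice we obtain a necessary and
sufficient condition in terms of one-dimensional Hill operators built from the
Fourier coefficients of $q$.
\end{abstract}

\section{Introduction and preliminary results}

Let $\Gamma$ be a lattice in $\mathbb R^d$, let
$\Gamma^*=\{a:\ a\cdot k\in\mathbb Z\text{ for all }k\in\Gamma\}$, and let
$q(x)=\sum_{k\in\Gamma}q_ke^{ik\cdot x}$ be a complex valued function. We write
$L_t$, $t\in\mathbb R^d$, for the operator $-\Delta+q(x)$ with the conditions
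\[
u(x+a)=e^{it\cdot a}u(x),\qquad a\in2\pi\Gamma^*.
\]
It acts in the space $L_2$ over a cell of the period lattice $2\pi\Gamma^*$. The
quasimomentum $t$ may be confined to a cell $\mathcal B$ of $\Gamma$. Throughout,
\begin{equation}\label{smooth}
v:=1+\sum_{k\in\Gamma}(1+|k|)^s|q_k|<\infty,
\end{equation}
where $s$ depends only on $d$ and is specified in \eqref{param}. We say that $L_t$
has \textit{the Riesz basis property} if $L_2$ has a Riesz basis of root functions of
$L_t$, all but finitely many of which are eigenfunctions.

For $d=1$ there is a classical theorem of Mikhailov \cite{Mi}, Keselman \cite{Ke} and
Dunford \cite[Ch.~XIX]{DS}: \textsl{the operator $L_t$ has the Riesz basis property
whenever the boundary conditions are neither periodic nor antiperiodic.} In the two
remaining cases one gets a basis after joining the root functions in pairs
\cite{Sh1}. Dernek and Veliev \cite{DV}, Makin \cite{M}, and Shkalikov and Veliev
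\cite{SV} asked when these parentheses can be removed, and answered in terms of the
potential. The simplest statement of this kind is \cite[Corollary~1]{SV}:
\textsl{if $\Gamma=2\pi\mathbb Z$, the periodic function $q$ is locally in $W_1^p$,
and its Fourier coefficients, numbered by the integers, satisfy
$|q_{2n}|>cn^{-p-1}$ for large $n$, then the periodic problem has the Riesz basis
property if and only if $q_{2n}\asymp q_{-2n}$.} Criteria for arbitrary potentials
were then found by Gesztesy and Tkachenko \cite{GT2} and by Djakov and Mityagin
\cite{DM2}. The related question for the Hill operator on the line is treated in
\cite{GT1}.

For $d\geq2$ the eigenvalues $|k+t|^2$ of the free operator do not spread apart.
Their mean spacing is constant for $d=2$ and tends to zero for $d\geq3$. The general
theorems in this situation therefore concern bases with parentheses. The theorem of
Markus and Matsaev gives such a basis for $d=2$ (see \cite{Sh2}). Mityagin and Siegl
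\cite{MS} recently obtained Riesz bases of cluster subspaces for complex
perturbations of the Laplacian on spheres and of some other operators. Individual
Bloch functions were computed by Veliev \cite{V2} for potentials with Fourier
coefficients in a half-space. For generic real trigonometric polynomials on the
square two-dimensional torus, Wang \cite{W} proved that the eigenfunctions are
uniformly localized in frequency. We know of no theorem that removes the parentheses
for general complex potentials in any dimension $d\geq2$.

Our purpose is to solve the problem of \cite{SV} in this setting. Call $\Gamma$
\textit{rational} if the scalar products of its vectors are integer multiples of one
number. The cubic, hexagonal, face-centred and body-centred cubic lattices are
rational. We prove three results.
\begin{itemize}
\item For a rational lattice of any dimension, every potential \eqref{smooth} has the
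Riesz basis property for almost all $t$ (Theorem~2). No smallness or genericity of
$q$ is required.
\item For any other lattice, the one-dimensional periodic and antiperiodic problems
obstruct the Riesz basis property for \textit{every} $t$ (Theorem~3 and
Corollary~1).
\item For $d=2$ the necessary condition of Theorem~3 in the irrational directions is
also sufficient for almost all $t$ (Theorem~4).
\end{itemize}

Let us fix the notation. A \textit{direction} is a primitive vector $m\in\Gamma$. For
$\theta\in\mathbb R$ let $L^m_\theta$ be the operator $-y''+q^m(x)y$ on $[0,T]$,
$T=2\pi/|m|$, where
\[
q^m(x)=\sum_{j\in\mathbb Z}q_{jm}e^{ij|m|x},\qquad
y(T)=e^{2\pi i\theta}y(0),\quad y'(T)=e^{2\pi i\theta}y'(0).
\]
A direction is \textit{rational} if the group $\Gamma\cdot m$ is discrete, that is,
$m=cu$ with $c>0$ and $u\in\Gamma^*$. Otherwise this group is dense in $\mathbb R$,
and $m$ is \textit{irrational}.

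Suppose that $m_j=c_ju_j$, $j=1,2,3$, are coplanar, pairwise non-parallel rational
directions. The coordinates of $m_3$ in the basis $m_1,m_2$ and of $u_3$ in the basis
$u_1,u_2$ are non-zero rational numbers. Hence $c_1/c_2\in\mathbb Q$, and all
directions in this plane are rational. It follows that $\Gamma$ is rational if and
only if all its directions are rational. It also follows that a lattice which is not
rational has infinitely many irrational directions and, if $d=2$, at most two
rational ones up to sign.

For an operator $H$ with compact resolvent let $\varkappa(H)$ be the infimum of
$\|S\|\,\|S^{-1}\|$ over all $S$ for which $S^{-1}HS$ is normal. It is finite exactly
when $H$ has a Riesz basis of eigenvectors. The spectral projections $P_\lambda$ and
the resolvent satisfy
\[
\|P_\lambda\|\leq\varkappa(H),\qquad
\|(H-z)^{-1}\|\leq\varkappa(H)/\dist(z,\sigma(H)).
\]
A simple eigenvalue always means an algebraically simple one. Positive constants
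$c,C$ depend only on $\Gamma$ and $v$.

A \textit{plane} is a coset $\Omega=k+\Lambda$, where $k\in\Gamma$ and $\Lambda$ is
the intersection of $\Gamma$ with a subspace spanned by lattice vectors. Its rank is
the rank of $\Lambda$, and planes of rank one are called \textit{lines}. Let
$\pi_\Lambda$ be the orthogonal projection onto the span of $\Lambda$. Define
$H_\Omega(t)=D+V$ in $\ell_2(\Omega)$ by
\[
(Du)_n=D(n,t)u_n,\quad D(n,t)=|\pi_\Lambda(n+t)|^2,\qquad
(Vu)_n=\sum_{n'\in\Omega}q_{n-n'}u_{n'}.
\]
In the Fourier basis $H_\Gamma(t)$ is $L_t$. For a line $\Omega=k+\mathbb Zm$ we have
$H_\Omega(t)=L^m_\theta$ with $\theta=(k+t)\cdot m/|m|^2$. The compression of
$H_\Omega(t)$ to a smaller plane $\Omega'$ differs from $H_{\Omega'}(t)$ by a real
constant.

By the Keldysh theorem \cite[Ch.~V]{GK}, a bounded perturbation of a self-adjoint
operator whose resolvent is in a Schatten class has a complete system of root
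vectors. This applies to all $H_\Omega(t)$. For an integer $E$ put
\[
U_j=U_j(E)=\{z:\ |z-E|<jv\}.
\]
Since $\|V\|\leq v-1$, every eigenvalue lies in some disk $U_1(E)$.

For $X\subset\Omega$ let $I_X$ be the coordinate projection. If $X\neq\emptyset$, put
\[
w_X(n)=1+\dist(n,X),\qquad \|P\|_X=\|w_X^d\,P\,w_X^d\|.
\]
The first lemma is the standard Lyapunov--Schmidt reduction, used for $d=1$ in
\cite{SV} and \cite{DM2}, supplemented by weighted estimates.

\begin{lemma}\label{red}
Let $H=D+V$ be the operator $H_\Omega(t)$ or its compression to a smaller plane. Let
$R$ be a finite set outside which $|D(n)-E|\geq6v$. For $z\in U_4$ let $G$ be the
inverse of the compression of $H-z$ to the complement of $R$, extended by zero, and
put
\[
J=(I-GV)I_R,\qquad \widetilde J=I_R(I-VG),\qquad F=I_R(D-z+V-VGV)I_R .
\]
Then the following assertions hold.
\begin{itemize}
\item[(a)] $\|wJw^{-1}\|\leq2$ and $\|w\widetilde Jw^{-1}\|\leq2$ for every weight
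$w=w_X^\sigma$, $|\sigma|\leq s$. The off-diagonal entries of $F$ satisfy
$|F_{nn'}|\leq2v(1+|n-n'|)^{-s}$.
\item[(b)] $(H-z)J=F$, $\widetilde J(H-z)=FI_R$, and
$F^{-1}=I_R(H-z)^{-1}I_R$ in $\ell_2(R)$. For any derivative $\partial$ in $z$ or
$t$,
\begin{equation}\label{der}
\partial F=\widetilde J\,\partial(D-z)\,J .
\end{equation}
\item[(c)] The eigenvalues of $H$ in $U_4$ are the zeros of $\det F$. An eigenvalue
$\lambda$ is simple if and only if the zero is simple. In this case
\begin{equation}\label{proj}
I_RP_\lambda I_R=-\res_\lambda F^{-1},\qquad
\|P_\lambda\|_X\leq4\|I_RP_\lambda I_R\|_X<\infty .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Since $w_X(n)\leq(1+|n-n'|)w_X(n')$, we have $\|wVw^{-1}\|\leq v$. Outside $R$ we
have $|D-z|\geq2v$, so the Neumann series gives $\|wGw^{-1}\|\leq1/v$. This proves
(a); for the entries of $F$ take $X=\{n'\}$.

The identities in (b), together with
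\[
(H-z)^{-1}=G+JF^{-1}\widetilde J,
\]
follow by block elimination. For \eqref{der} one also uses
$\partial G=-G\,\partial(D-z)\,G$.

Both kinds of simplicity in (c) are equivalent to $F^{-1}$ having a simple pole with
a residue of rank one. Then
$P_\lambda=J(\lambda)I_RP_\lambda I_R\widetilde J(\lambda)$, and (a) gives
\eqref{proj}.
\end{proof}

The next statement reduces the basis problem to localization of the projections.

\begin{theorem}\label{crit}
Let all eigenvalues of $H_\Omega(t)$ be simple, and let
$\|P_\lambda\|_{X_\lambda}\leq K$ for some non-empty sets
$X_\lambda\subset\Omega$. Assume one of the following:
\begin{itemize}
\item[(i)] every point belongs to at most $K$ of the sets $X_\lambda$;
\item[(ii)] every set $X_\lambda$ consists of one point.
\end{itemize}
Then the normalized eigenvectors form a Riesz basis, and $\varkappa(H_\Omega(t))$ is
bounded by a number depending only on $K$ and $\Gamma$.
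\end{theorem}

\begin{proof}
Write $P_\lambda=(\cdot,\psi_\lambda)\varphi_\lambda$ with $\|\varphi_\lambda\|=1$.
Then $\|\psi_\lambda\|\geq1$, so
\begin{equation}\label{loc}
\|w_{X_\lambda}^d\varphi_\lambda\|\leq K,\qquad
\|w_{X_\lambda}^d\psi_\lambda\|\leq K .
\end{equation}
In case (ii), the vectors $\varphi_\lambda$ with the same set $X_\lambda$ lie in a
translate of a fixed compact subset of $\ell_2(\Gamma)$. They are $1/K$-separated,
because $(\varphi_\lambda-\varphi_{\lambda'},\psi_\lambda)=1$. Hence (ii) implies (i)
with a larger constant.

Under (i), estimate \eqref{loc} gives
\[
\sum_\lambda|(f,\varphi_\lambda)|^2\leq
K^2\sum_n|f_n|^2\sum_\lambda\sum_{n'\in X_\lambda}(1+|n-n'|)^{-2d}
\leq CK^3\|f\|^2,
\]
and the same holds for $\psi_\lambda$. A complete system which is a Bessel system
together with its biorthogonal system is a Riesz basis. Its constants are controlled
by the two Bessel bounds.
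\end{proof}

\section{Main results}

The theorems are preceded by five lemmata. At a large energy, the resonant Fourier
modes split into clusters lying in planes of smaller rank (Lemma~\ref{clus}). Each
cluster is described by the operator of its plane (Lemma~\ref{appr}). The eigenvalues
of different clusters move with different velocities as $t$ varies, so they rarely
come close to each other (Lemma~\ref{glue}).

Splitting by resonance lattices and the use of the potentials $q^m$ are well known in
the self-adjoint theory; see \cite{FKT}, \cite{V1}, \cite{Pa}. Here we need to
control all the eigenvalues for one fixed $t$, together with the norms of their
projections.

We begin with bounded energies. The following lemma is not claimed as new. For
$\Gamma=\mathbb Z^d$ it can be derived from the irreducibility of the Bloch variety,
proved by Kn\"orrer and Trubowitz \cite{KT} for $d=2$ and by Liu \cite{L} for all
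$d$. We need it for arbitrary lattices and give a direct proof. As in \cite{KT}, we
let $\Im t$ tend to infinity.

\begin{lemma}\label{simple}
For almost all $t\in\mathbb R^d$, all eigenvalues of all the operators $H_\Omega(t)$
are simple.
\end{lemma}

\begin{proof}
There are countably many planes, and $H_\Omega(t)$ is an operator of the form $L_t$
for the lattice $\Lambda$ and the quasimomentum $\pi_\Lambda(k+t)$. So it suffices to
consider $L_t$.

\textit{Step 1.} For $t=a+iy\in\mathbb C^d$ put $t^2=t\cdot t$ and
$L_t=(n+t)^2+V$. Every eigenvalue lies within $v$ of one of the numbers $(n+t)^2$.
Counting multiplicities,
\begin{equation}\label{heat}
\sum_\lambda e^{-\Re\lambda/2v}\leq Ce^{|y|^2/2v}.
\end{equation}
Indeed, for an orthonormal Schur system $f_j$ we have
\[
\Re\lambda_j\geq\sum_n|n+a|^2|f_j(n)|^2-|y|^2-v .
\]
The inequalities of Jensen and Bessel then give \eqref{heat}, since
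$\sum_ne^{-|n+a|^2/2v}\leq C$.

The family $L_t$ is analytic. Locally in $(t,\lambda)$, the eigenvalues are the roots
of a monic polynomial in $\lambda$ with holomorphic coefficients
\cite[Ch.~VII]{Ka}. These polynomials define a divisor in $\mathbb C^{d+1}$. Let $Z$
be the union of its components of multiplicity at least two. If $Z$ is empty, the
local discriminants do not vanish identically, and the lemma follows.

Suppose that $Z\neq\emptyset$. The set $Z$ is invariant under the shifts
$t\mapsto t+k$, $k\in\Gamma$, and its points are multiple eigenvalues. Locally it is
the zero set of a monic square-free divisor of the above polynomial. Let $Z_t$ be its
fibre, counted with the multiplicities of the roots of this divisor. We shall use the
fact that the sum and the maximum of a continuous subharmonic function over the roots
of such a polynomial are plurisubharmonic in $t$.

\textit{Step 2.} Put
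\[
u(y)=\sup\{-\Re\lambda:\ \lambda\in Z_{a+iy},\ a\in\mathbb R^d\}\leq|y|^2+v .
\]
For each $x\in\mathbb R$ the function $\max(x,\max_{Z_t}(-\Re\lambda))$ is
continuous, plurisubharmonic and periodic in $a$. Its maximum over $a$ is therefore
convex in $y$. Letting $x\to-\infty$, we see that $u$ is convex. Since
$u\not\equiv-\infty$, it is finite everywhere, and the supremum is attained.

The function $g(y)=|y|^2+v-u(y)$ is non-negative, and
$g(y+y')+g(y-y')\leq2g(y)+2|y'|^2$. Hence
\begin{equation}\label{g1}
g(y+y')\leq2g(y)+2|y'|^2 .
\end{equation}
Take a point where the supremum is attained and shift $t$ by a suitable lattice
vector. We obtain, for each $y$, a point
\begin{equation}\label{g2}
(a+iy,\lambda)\in Z\quad\text{with}\quad
|\lambda-(a+iy)^2|\leq v,\quad |a|^2\leq g(y).
\end{equation}

\textit{Step 3.} We claim that for $y\in4v\Gamma^*$ and $N\geq2$
\begin{equation}\label{g3}
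g(Ny)\leq2g(y)+C\ln N .
\end{equation}
Take $a$ from \eqref{g2} and put $t=a+zy$, $\Im z>1/2$. The number
$\Im[(n+t)^2-t^2]=2(n\cdot y)\Im z$ either vanishes or exceeds $4v$ in modulus. So
for every eigenvalue the number $\mu=\lambda-t^2$ satisfies $|\Im\mu|\leq v$ or
$|\Im\mu|>3v$. Put $\zeta=e^{-\mu/v}$ and
\[
f(z)=\sum\Re\zeta,
\]
where the sum is over $\lambda\in Z_t$ with $|\Im\mu|\leq v$. Since
$|\arg\zeta|\leq1$, all terms are positive, and $f(i)\geq e^{-1}\cos1$ by
\eqref{g2}. By \eqref{heat},
\[
\sum|\zeta|^{1/2}\leq Ce^{|\Re t|^2/2v}.
\]

The function $f$ is harmonic. To see this, let $\phi_\delta(\zeta)$ be equal to
$\pm\Re\zeta+\delta|\zeta|^{1/2}-\delta^2/8$ for $|\zeta|\geq\delta^2/4$, and to the
positive part of this expression for $|\zeta|<\delta^2/4$. The expression is positive
on the circle $|\zeta|=\delta^2/4$, so $\phi_\delta$ is subharmonic. It vanishes near
zero, and $|\phi_\delta\mp\Re\zeta|\leq2\delta|\zeta|^{1/2}$. The sums
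$\sum\phi_\delta(\zeta)$ are locally finite, hence subharmonic in $z$. They converge
locally uniformly to $\pm f$ as $\delta\to0$.

The Harnack inequality now gives $f(iN)\geq c/N$. On the other hand, at $z=iN$ we
have $|\zeta|\leq\exp[(|a|^2+v-g(Ny))/v]$. Therefore
\[
c/N\leq\max|\zeta|^{1/2}\sum|\zeta|^{1/2}\leq C\exp\big[(2|a|^2-g(Ny))/2v\big],
\]
which proves \eqref{g3}.

\textit{Step 4.} Let $m_1,\dots,m_d$ be a basis of $\Gamma^*$ and let $N$ be a large
integer. Put $y_1=4vm_1$ and $y_{j+1}=Ny_j+4vm_{j+1}$. By \eqref{g1} and \eqref{g3},
$g(y_d)\leq C\ln N$. Take the point \eqref{g2} for $y=y_d$ and put $t=a+iy_d$.

If $n\in\Gamma$ and $0<|n|<cN$, then all $|n\cdot m_j|$ are less than $N$, so
$|n\cdot y_d|\geq4v$. If $|n|\geq cN$, then $|n|^2+2n\cdot a\geq8v$. Thus
$|(n+t)^2-t^2|\geq8v$ for all $n\neq0$. Deforming $V$ to zero, we find that the disk
$|\lambda-t^2|\leq v$ contains exactly one eigenvalue, counted with multiplicity.
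This contradicts \eqref{g2}.
\end{proof}

We turn to large energies. Put
\begin{equation}\label{param}
\begin{gathered}
\nu=d^2+2d+2,\qquad \tau=\nu+2d+13,\qquad A=\tau+2d+3,\\
\varepsilon=\tfrac1{10}[(d+2)A]^{-d-1},\qquad s=d+(\tau+2d+2)/\varepsilon .
\end{gathered}
\end{equation}
Let $b(\Lambda)$ be the least number $b\geq0$ such that the vectors of $\Lambda$ of
length at most $b$ have the same span as $\Lambda$. The \textit{height} of a pair
$(\Omega,E)$ is
\[
h=h(\Omega,E)=\max\big(2,\,|E|^{1/2},\,b(\Lambda)\big).
\]
In the next three lemmata we fix a plane $\Omega$ of positive rank, an integer $E$, a
cube $Q\subset\mathbb R^d$ of side $h^{-3}$, and a point $t_0\in Q$. The height is
assumed to exceed a bound depending only on $\Gamma$, $v$, and on $K$ when this
constant is present. Put
\[
R=\{n\in\Omega:\ |D(n,t_0)-E|\leq7v\}.
\]
This set has diameter at most $3h$ and contains at most $Ch^d$ points. For $t\in Q$
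we have $|D(n,t)-E|\leq8v$ on $R$ and $|D(n,t)-E|\geq6v$ outside $R$. So
Lemma~\ref{red} defines a matrix $F(z,t)$ for $z\in U_4$, $t\in Q$.

\begin{lemma}\label{clus}
The set $R$ is a disjoint union of clusters $R_\alpha=R\cap\Omega_\alpha$. Here
$\Omega_\alpha=k_\alpha+\Lambda_\alpha\subset\Omega$ are planes of smaller rank than
$\Omega$, and $k_\alpha\in R_\alpha$. There are numbers
$\ell_\alpha\geq h^\varepsilon$ such that
$M_\alpha:=\ell_\alpha^A\leq h^{1/10}$ and
\begin{itemize}
\item[(a)] $b(\Lambda_\alpha)\leq\ell_\alpha$, and
$|\pi_{\Lambda_\alpha}(n+t_0)|\leq\ell_\alpha$ for $n\in R_\alpha$;
\item[(b)] $|D(n,t_0)-E|\geq M_\alpha$ for $n\in\Omega\setminus\Omega_\alpha$,
$|n-k_\alpha|\leq M_\alpha$.
\end{itemize}
In particular, $R_\alpha$ has diameter at most $2\ell_\alpha$, and its distance from
the other clusters is at least $M_\alpha/2$.
\end{lemma}

\begin{proof}
Put $\rho_0=h^\varepsilon$ and $\rho_{j+1}=\rho_j^{(d+2)A}$, so that
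$\rho_{d+1}=h^{1/10}$. Fix $k\in R$ and put $\xi=\pi_\Lambda(k+t_0)$. Let $\Lambda_j$
be the intersection of $\Gamma$ with the span of all $m\in\Lambda$ satisfying
\[
|m|\leq\rho_j,\qquad |m\cdot\xi|\leq\rho_j^2 .
\]
Choose a basis of this span from such vectors. The volume of its parallelepiped is at
least $c$, so the dual basis vectors have length at most $C\rho_j^{d-1}$. Hence
\begin{equation}\label{pixi}
|\pi_{\Lambda_j}\xi|\leq C\rho_j^{d+1}.
\end{equation}

If $\Lambda_j=\Lambda$ for some $j\leq d$, then $b(\Lambda)\leq h^{1/10}$ and
$|E|\leq h^{1/5}+7v$. This contradicts the definition of $h$. Thus the lattices
$\Lambda_0\subset\dots\subset\Lambda_d$ have smaller rank than $\Lambda$, and
$\Lambda_j=\Lambda_{j+1}$ for some $j<d$. Put
\[
\Omega_k=k+\Lambda_j,\qquad \ell_k=\rho_j^{d+2},\qquad M_k=\rho_{j+1}.
\]
For $n\in R\cap\Omega_k$ we have
$|\pi_{\Lambda_j}(n+t_0)|^2\leq|\pi_{\Lambda_j}\xi|^2+14v$, so (a) follows from
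\eqref{pixi}. If $m\in\Lambda\setminus\Lambda_j$ and $|m|\leq M_k$, then
$|m\cdot\xi|>M_k^2$. Hence
$|D(k+m,t_0)-D(k,t_0)|=\big|2m\cdot\xi+|m|^2\big|\geq M_k^2$, which gives (b).

Suppose that $R\cap\Omega_k$ meets $R\cap\Omega_{k'}$ and $\ell_{k'}\leq\ell_k$. Then
the second set lies within $4\ell_k$ of $k$, so by (b) it is contained in the first.
It remains to choose successively an uncovered point $k\in R$ with the largest
$\ell_k$.
\end{proof}

Let $H_\alpha$ be the compression of $H_\Omega(t_0)$ to $\Omega_\alpha$. Let
$\Phi_\alpha(z)$ and $\widetilde J_\alpha$ be the operators $F$ and $\widetilde J$ of
Lemma~\ref{red} for $H_\alpha$ and $R_\alpha$. Put
$F_\alpha=I_{R_\alpha}FI_{R_\alpha}$. The second part of the next lemma rests on a
cancellation that is familiar from the self-adjoint asymptotics (see \cite{V1}).

\begin{lemma}\label{appr}
For $z\in U_4$ and $t\in Q$,
\[
\|F_\alpha(z,t)-\Phi_\alpha(z)\|\leq CM_\alpha^{-1}.
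\]
If $d=2$, $\Omega=\Gamma$ and $\Omega_\alpha$ is a line, the right-hand side can be
replaced by $Ch^{-8/5}$.
\end{lemma}

\begin{proof}
\textit{Step 1.} We have $|\nabla_tD(n,t)|\leq Ch\,w_R(n)$. By \eqref{der},
$\|F(z,t)-F(z,t_0)\|\leq Ch^{-2}$, so we may assume that $t=t_0$. Write $k,M$ for
$k_\alpha,M_\alpha$, and put $\Pi=I_{\Omega_\alpha}$, $\Pi'=I-\Pi$.

Let $u$ be a unit vector supported in $R_\alpha$, and let $f=Ju$. Then
$(H_\Omega-z)f=Fu$, so
\[
(H_\alpha-z)\Pi f+\Pi V\Pi'f=F_\alpha u .
\]
Applying $\widetilde J_\alpha$, we get
\begin{equation}\label{diff}
(F_\alpha-\Phi_\alpha)u=\widetilde J_\alpha\Pi V\Pi'f .
\end{equation}
By Lemma~\ref{red}(a), the restrictions of $f$ and $Vf$ to the set $|n-k|>M$ have
norm at most $CM^{-s}\leq Ch^{-2}$. The points $n\notin\Omega_\alpha$ with
$|n-k|\leq M$ lie outside $R$, and at these points
\begin{equation}\label{near}
f_n=-(Vf)_n/(D(n)-z).
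\end{equation}
Lemma~\ref{clus}(b) now gives $\|\Pi'f\|\leq C/M$, and the first estimate follows.

\textit{Step 2.} Let $d=2$, $\Omega=\Gamma$ and $\Omega_\alpha=k+\mathbb Zm$. Let
$\zeta$ be the component of $k+t_0$ orthogonal to $m$. Then $|\zeta|\geq h/2$. Since
$|m|\leq M$, we have $|\zeta\cdot p|\geq ch/M$ for all
$p\in\Gamma\setminus\mathbb Zm$. Let $Y$ be the diagonal operator equal to zero on
$\Omega_\alpha$ and to $(2\zeta\cdot(n-k))^{-1}$ elsewhere. Then $\|Y\|\leq CM/h$.

At the points \eqref{near} we have $D(n)-z=2\zeta\cdot(n-k)+O(M^2)$. Therefore
$\Pi'f=-YVf+O(M^4h^{-2})$. In particular $\|\Pi'f\|\leq CM/h$, and so
\[
\Pi V\Pi'f=-\Pi VYV\Pi f+O(M^4h^{-2}).
\]
The entries of $\Pi VYV\Pi$ are the sums
\[
\sum_{p\in\Gamma\setminus\mathbb Zm}\frac{q_{j-p}\,q_p}{2\zeta\cdot p},
\qquad j\in\mathbb Zm .
\]
The substitution $p\mapsto j-p$ changes their sign, so they vanish. It remains to use
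\eqref{diff} and $M\leq h^{1/10}$.
\end{proof}

\begin{lemma}\label{glue}
Assume that $\varkappa(H_\alpha)\leq K$ for all $\alpha$. Assume also that there are
numbers $\delta_\alpha\in[h^{-2},1]$ such that the eigenvalues of $H_\alpha$ in $U_4$
are simple and $\delta_\alpha$-separated, and
\begin{equation}\label{hyp}
\|F_\alpha(z,t)-\Phi_\alpha(z)\|\leq\delta_\alpha\ell_\alpha^{-2d-1},
\qquad z\in U_4,\ t\in Q .
\end{equation}
Then for all $t\in Q$ outside a set of measure at most $h^{-\nu-1}|Q|$ the following
assertions hold.
\begin{itemize}
\item[(a)] Every eigenvalue $\lambda\in U_1$ of $H_\Omega(t)$ is simple. Its distance
from the rest of the spectrum is at least $h^{-\tau}/2$.
\item[(b)] These eigenvalues correspond injectively to pairs $(\alpha,\lambda')$ with
$\lambda'\in\sigma(H_\alpha)\cap U_3$. If $P'$ is the projection of $H_\alpha$ for
$\lambda'$, then
\[
\|P_\lambda\|_X\leq4\|P'\|_X+8
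\]
for every $X\subset\Omega_\alpha$ with $\dist(X,R_\alpha)\leq\ell_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1.} Fix $\alpha$, and write $\delta,\ell$ for
$\delta_\alpha,\ell_\alpha$. By Lemma~\ref{red}(b),
$\|\Phi_\alpha^{-1}\|\leq4K/\delta$ at all points of $U_4$ whose distance from
$\sigma(H_\alpha)$ is at least $\delta/4$. At these points \eqref{hyp} gives
$\|F_\alpha^{-1}\|\leq8K/\delta$, and the whole segment between $\Phi_\alpha$ and
$F_\alpha$ consists of invertible matrices.

Hence for each $\lambda'\in\sigma(H_\alpha)\cap U_3$ the function $\det F_\alpha$ has
exactly one zero $\mu(t)$ in the disk $|z-\lambda'|<\delta/4$. This zero is simple
and depends smoothly on $t\in Q$. Integrating over the boundary circle, we find that
the rank one matrix $B=\res_\mu F_\alpha^{-1}$ satisfies
\begin{equation}\label{res1}
\|B+I_{R_\alpha}P'I_{R_\alpha}\|\leq8K^2\ell^{-2d-1}.
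\end{equation}
By the maximum principle, $\|(z-\mu)F_\alpha^{-1}\|\leq4K$ in the disk.

Let $\mathcal M_\alpha$ be the set of these zeros. It is $\delta/2$-separated and has
at most $Ch^4$ points. We have shown that $\|B\|\leq4K$ and
\begin{equation}\label{inv}
\|F_\alpha^{-1}\|\leq\max\big(8Kh^2,\ 4K/\dist(z,\mathcal M_\alpha)\big),
\qquad z\in U_2 .
\end{equation}

\textit{Step 2.} Let $e$ be a unit vector in the span of $\Lambda$, and let
$\partial_e$ be the derivative in $t$ along $e$. Taking the residues of the
logarithmic derivatives of $\det F_\alpha$ at $z=\mu$, we obtain
\[
\tr(B\,\partial_zF_\alpha)=1,\qquad \tr(B\,\partial_eF_\alpha)=-\partial_e\mu .
\]
By \eqref{der},
\[
\big(\partial_e+2e\cdot(k_\alpha+t)\,\partial_z\big)F_\alpha
=I_{R_\alpha}\widetilde J\,[2e\cdot(n-k_\alpha)]\,JI_{R_\alpha},
\]
where the bracket denotes a multiplication operator. By Lemma~\ref{red}(a), the norm
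of the right-hand side is at most $C\ell_\alpha$. Consequently,
\begin{equation}\label{speed}
|\partial_e\mu-2e\cdot(k_\alpha+t)|\leq CK\ell_\alpha .
\end{equation}

Let $\mu_1\in\mathcal M_\alpha$ and $\mu_2\in\mathcal M_\beta$, $\alpha\neq\beta$.
Take $e$ along $k_\alpha-k_\beta$. Since
$|k_\alpha-k_\beta|\geq\frac12\max(\ell_\alpha,\ell_\beta)^A$, estimate
\eqref{speed} gives $\partial_e\Re(\mu_1-\mu_2)\geq1$ on $Q$. So the inequality
$|\mu_1-\mu_2|\leq h^{-\tau}$ holds on a set of measure at most $Ch^{3-\tau}|Q|$.
There are at most $Ch^{2d+8}$ such pairs. By \eqref{param}, the union of these sets
has measure at most $h^{-\nu-1}|Q|$.

\textit{Step 3.} Let $t$ lie outside this union. Then the set
$\mathcal M=\bigcup\mathcal M_\alpha$ is $h^{-\tau}$-separated. Put
$F^0=\bigoplus F_\alpha$. Different clusters are at least $h^\varepsilon$ apart, so
Lemma~\ref{red}(a) and the Schur test give
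\[
\|F-F^0\|\leq Ch^{-\varepsilon(s-d)}=Ch^{-\tau-2d-2}.
\]
By \eqref{inv}, $\|(F^0)^{-1}\|\leq16Kh^\tau$ at all points $z\in U_2$ with
$\dist(z,\mathcal M)\geq h^{-\tau}/4$.

We now argue as in Step 1. The zeros of $\det F$ in $U_2$ lie in the disks
$|z-\mu|<h^{-\tau}/4$, $\mu\in\mathcal M$. Each such disk that meets $U_1$ contains
exactly one zero $\lambda$. This zero is simple, and
\begin{equation}\label{res2}
\|I_RP_\lambda I_R+B\|\leq CK^2h^{-2d-2}.
\end{equation}
This proves (a) and defines the correspondence in (b).

For $X$ as in (b) we have $w_X\leq4\ell_\alpha$ on $R_\alpha$ and $w_X\leq5h$ on $R$.
Hence the matrices in \eqref{res1} and \eqref{res2} have $\|\cdot\|_X$-norm at most
one. Now (b) follows from \eqref{proj}.
\end{proof}

The last lemma is needed only for $d=2$.

\begin{lemma}\label{gap}
Let $\varkappa(L^m_\theta)\leq K$ and $\sin2\pi\theta\neq0$. Then the eigenvalues of
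$L^m_\theta$ are simple, and any two of them differ by at least
$c|\sin2\pi\theta|/K$.
\end{lemma}

\begin{proof}
There are no associated functions. Let $\varphi_1,\varphi_2$ be normalized
eigenfunctions with eigenvalues $\lambda_1,\lambda_2$, chosen orthogonal if
$\lambda_1=\lambda_2$. Then $\dist(\varphi_2,\mathbb C\varphi_1)\geq1/K$. Their
Wronskian $W$ satisfies $W'=(\lambda_1-\lambda_2)\varphi_1\varphi_2$ and
$W(T)=e^{4\pi i\theta}W(0)$. Hence
\[
2|\sin2\pi\theta|\,|W(0)|\leq|\lambda_1-\lambda_2| .
\]

The numbers $T$, $\max|q^m|$ and $|\Im\sqrt{\lambda_1}|$ are bounded by $C$. By the
Gronwall inequality, every solution of $-y''+(q^m-\lambda_1)y=f$ satisfies
\[
\|y\|\leq C(|y(0)|+|y'(0)|+\|f\|).
\]
In particular, the Cauchy data of $\varphi_1$ have length at least $c$. So for a
suitable $\gamma$ the Cauchy data of $y=\varphi_2-\gamma\varphi_1$ have length at
most $C|W(0)|$. For this function $f=(\lambda_2-\lambda_1)\varphi_2$, and we obtain
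\[
1/K\leq\|y\|\leq C|\lambda_1-\lambda_2|/|\sin2\pi\theta| .\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
Let $\Gamma$ be a rational lattice of any dimension, and let $q$ satisfy
\eqref{smooth}. Then for almost all $t$ the eigenvalues of $L_t$ are simple, and the
normalized eigenfunctions form a Riesz basis in $L_2$. Moreover, there is $K=K(t)$
such that each of these eigenfunctions $\varphi=\sum\varphi_ne^{i(n+t)\cdot x}$
satisfies
\[
\sum_{n\in\Gamma}(1+|n-n_0|)^{2d}|\varphi_n|^2\leq K^2
\]
with some $n_0=n_0(\varphi)\in\Gamma$. In particular, the normalized eigenfunctions
are uniformly bounded.
\end{theorem}

\begin{proof}
\textit{Step 1.} Call two planes equivalent if they have the same lattice $\Lambda$
and the same projection onto its span. The operators $H_\Omega(t)$ of equivalent
planes coincide, for all $t$, after a translation. We claim that, up to equivalence,
there are at most $Ch^\nu$ pairs $(\Omega,E)$ of height at most $h$.

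There are at most $Ch^2$ values of $E$. There are at most $Ch^{d^2}$ lattices
$\Lambda$, since the span of each has a basis $m_1,\dots,m_r\in\Lambda$ with
$|m_j|\leq h$. A plane $\Omega$ contains a point $k$ with $|\pi_\Lambda k|\leq dh$,
and its class is determined by the numbers $k\cdot m_j=O(h^2)$. Since $\Gamma$ is
rational, these numbers take at most $Ch^{2d}$ sets of values. This proves the claim,
and therefore
\begin{equation}\label{sum}
\sum_{(\Omega,E)}h(\Omega,E)^{-\nu-1}<\infty,
\end{equation}
where the sum is over the equivalence classes.

\textit{Step 2.} We prove the following assertion by induction on $r$.

$(S_r)$ \textsl{For almost every $t\in\mathcal B$ there is $K$ with this property. If
$\Omega$ has rank at most $r$ and $\lambda\in U_1(E)$ is an eigenvalue of
$H_\Omega(t)$, then $\lambda$ is simple, its distance from the rest of the spectrum
is at least $K^{-1}h(\Omega,E)^{-\tau}$, and $\|P_\lambda\|_{\{n_0\}}\leq K$ for some
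$n_0\in\Omega$.}

The assertion $(S_0)$ is trivial. Assume $(S_{r-1})$. Let $\mathcal G_K$ be the set
of those $t\in\mathcal B$ for which it holds with a given integer $K$. Fix a pair
$(\Omega,E)$ of rank $r$ and large height $h$. Divide $\mathbb R^d$ into cubes $Q$ of
side $h^{-3}$. In each cube that meets $\mathcal G_K$ choose $t_0\in\mathcal G_K$.

Let us check the hypotheses of Lemma~\ref{glue}. By Theorem~\ref{crit}, the numbers
$\varkappa(H_\alpha)$ are bounded in terms of $K$. By Lemma~\ref{clus}(a), the
eigenvalues of $H_\alpha$ in $U_4$ are shifts of eigenvalues of
$H_{\Omega_\alpha}(t_0)$ of modulus at most $\ell_\alpha^2+11v$. The corresponding
heights are at most $2\ell_\alpha$. So by $(S_{r-1})$ we may take
\[
\delta_\alpha=\ell_\alpha^{-\tau-1}\geq h^{-2}.
\]
Since $A=\tau+2d+3$, Lemma~\ref{appr} gives \eqref{hyp}.

Let $P'$ be a projection from Lemma~\ref{glue}(b), and choose $n_0\in\Omega_\alpha$
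with $\|P'\|_{\{n_0\}}\leq K$. By \eqref{proj} with $X=\Omega_\alpha$,
\[
1\leq\|P'\|\leq4\|I_{R_\alpha}P'I_{R_\alpha}\|
\leq4K(1+\dist(n_0,R_\alpha))^{-2d}.
\]
Hence $\dist(n_0,R_\alpha)\leq\ell_\alpha$, and Lemma~\ref{glue}(b) gives
$\|P_\lambda\|_{\{n_0\}}\leq4K+8$. Thus the conclusion of $(S_r)$ holds for the pair
$(\Omega,E)$, with the constant $4K+8$, for all $t\in\mathcal G_K$ outside a set of
measure at most $Ch^{-\nu-1}$.

\textit{Step 3.} By \eqref{sum} and the Borel--Cantelli lemma, for almost every
$t\in\mathcal G_K$ this conclusion holds for all but finitely many classes of pairs
$(\Omega,E)$. The remaining classes involve finitely many eigenvalues. By
Lemma~\ref{simple} we may assume that these are simple. By \eqref{proj} they satisfy
the required estimates with some larger constant. Almost every $t$ belongs to some
$\mathcal G_K$, so $(S_r)$ is proved.

Now apply $(S_d)$ and Theorem~\ref{crit} to $\Omega=\Gamma$. The weighted estimate is
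\eqref{loc}. It implies $\sum|\varphi_n|\leq CK$, which gives the uniform
boundedness.
\end{proof}

For a direction $m$ let $\Theta_m(t)$ be the closure of the set
$\{(k+t)\cdot m/|m|^2:\ k\in\Gamma\}$. If $m$ is irrational, then
$\Theta_m(t)=\mathbb R$ for every $t$.

\begin{theorem}\label{nec}
Let $d\geq2$, and let the lattice $\Gamma$ and the quasimomentum $t$ be arbitrary. If
$L_t$ has the Riesz basis property, then
\[
\sup_m\ \sup_{\theta\in\Theta_m(t)}\varkappa(L^m_\theta)<\infty .
\]
\end{theorem}

\begin{proof}
\textit{Step 1.} Fix $m$ and $\theta\in\Theta_m(t)$. For each $\delta>0$, every point
$x$ of the hyperplane $m^\perp$ lies within a distance $C_\delta$ of the set
$\{k\in\Gamma:\ |k\cdot m|<\delta\}$. Indeed, if $k$ is the lattice point nearest to
$x$, then $k\cdot m$ lies in a fixed bounded subset of $\Gamma\cdot m$. It suffices
to correct $k$ by means of a finite $\delta$-net of this subset.

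Choose $x_0\in m^\perp$ with $x_0\cdot n\neq0$ for all
$n\in\Gamma\setminus\mathbb Zm$. Taking $x$ far out on the ray through $x_0$, we find
$k_j\in\Gamma$ such that
\[
k_j+t=\theta_jm+\zeta_j,\qquad \zeta_j\perp m,\qquad \theta_j\to\theta,
\]
and $|\zeta_j\cdot n|\to\infty$ for every $n\in\Gamma\setminus\mathbb Zm$.

Translating the lattice by $k_j$ turns $L_t-|\zeta_j|^2$ into an operator
$L^{(j)}=d_j+V$ in $\ell_2(\Gamma)$. Here $d_j(n)\to|n+\theta m|^2$ on $\mathbb Zm$,
and $|d_j(n)|\to\infty$ at all other points. Regard $H=L^m_\theta$ as an operator in
$\ell_2(\mathbb Zm)$. For every $f$ in its domain there are vectors $f_j$ with
\begin{equation}\label{graph}
f_j\to f,\qquad L^{(j)}f_j\to Hf .
\end{equation}
To see this for a finitely supported $f$, let $g$ be the part of $Vf$ outside
$\mathbb Zm$. Let $g'$ be a finite truncation of $g$, and put $f_j=f-d_j^{-1}g'$.
Then $f_j\to f$ and $L^{(j)}f_j\to Hf+g-g'$. A diagonal argument gives \eqref{graph}
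for this $f$, and then for all $f$.

\textit{Step 2.} Make the basis of root functions orthonormal by passing to an
equivalent scalar product. Then $L_t$ becomes the sum of a normal operator and a
bounded operator of finite rank. The translates of the finite rank part tend strongly
to zero. Hence \eqref{graph} remains true with $L^{(j)}$ replaced by an operator
$N_j$ which is normal in the translated scalar product $[\cdot,\cdot]_j$.

Along a subsequence these scalar products converge weakly to a scalar product
$[\cdot,\cdot]$ with the same equivalence constants. Let $H\varphi=\mu\varphi$, and
let $\varphi_j$ be the vectors \eqref{graph} for $\varphi$. By normality
$(N_j-\mu)^*\varphi_j\to0$. Therefore
\[
[(H-\mu)f,\varphi]=\lim\,[(N_j-\mu)f_j,\varphi_j]_j=0
\]
for all $f$ in the domain of $H$. Thus $H$ has no associated vectors, and its
eigenspaces are mutually orthogonal in $[\cdot,\cdot]$. They are complete, so $H$ is
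normal in this scalar product. The equivalence constants do not depend on $m$ or
$\theta$.
\end{proof}

\begin{theorem}\label{two}
Let $d=2$, let $\Gamma$ be an arbitrary lattice, and let $q$ satisfy
\eqref{smooth}. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $L_t$ has the Riesz basis property for at least one $t$;
\item[(ii)] for almost all $t$ the eigenvalues of $L_t$ are simple and the normalized
eigenfunctions form a Riesz basis;
\item[(iii)] the numbers $\varkappa(L^m_\theta)$ are bounded uniformly over all
irrational directions $m$ and all $\theta\in\mathbb R$.
\end{itemize}
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is obvious, and (i)$\Rightarrow$(iii) is
contained in Theorem~\ref{nec}. Assume (iii). By Theorem~\ref{main} we may suppose
that $\Gamma$ is not rational.

\textit{Step 1.} There are finitely many rational directions, and each of them gives
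finitely many classes of equivalent lines. For these lines
$\varkappa(H_\Omega(t))<\infty$ for almost all $t$, by the classical one-dimensional
theorem and Lemma~\ref{simple}. So for almost every $t\in\mathcal B$ there is $K$
such that
\begin{equation}\label{c1}
\varkappa(H_\Omega(t))\leq K\quad\text{for all lines }\Omega .
\end{equation}

Enlarging $K$, we may also require that
\begin{equation}\label{c2}
\Big|\sin\frac{2\pi(k+t)\cdot m}{|m|^2}\Big|\geq|k|^{-5/4}
\end{equation}
for all $k\in\Gamma$ and all directions $m$ satisfying
\[
|k|\geq K,\qquad |m|\leq|k|^{1/50},\qquad |k\cdot m|\leq|m|\,|k|^{1/50}.
\]
Indeed, there are at most $C\rho^{1+3/50}$ such pairs with $\rho\leq|k|<2\rho$. For
each of them \eqref{c2} fails on a subset of $\mathcal B$ of measure at most
$C\rho^{1/50-5/4}$. The product of these bounds is summable over $\rho=2^j$, and the
Borel--Cantelli lemma applies.

Let $\mathcal G_K$ be the set of $t\in\mathcal B$ satisfying \eqref{c1} and
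\eqref{c2}.

\textit{Step 2.} Take $\Omega=\Gamma$ and a large integer $E=h^2$. Choose cubes $Q$
and points $t_0\in\mathcal G_K$ as in the proof of Theorem~\ref{main}. If
$\Omega_\alpha$ is a point, then \eqref{hyp} holds with $\delta_\alpha=1$.

Let $\Omega_\alpha=k_\alpha+\mathbb Zm$. Then $h/2\leq|k_\alpha|\leq2h$ and
$\ell_\alpha\leq h^{1/(10A)}$, where $A=34$. By Lemma~\ref{clus}(a), estimate
\eqref{c2} applies to the pair $k_\alpha,m$. So Lemma~\ref{gap} allows us to take
$\delta_\alpha=h^{-4/3}$. Since $Ch^{-8/5}\leq h^{-4/3}\ell_\alpha^{-5}$, the second
estimate of Lemma~\ref{appr} gives \eqref{hyp}.

By the Borel--Cantelli lemma, for almost every $t\in\mathcal G_K$ the conclusions of
Lemma~\ref{glue} hold for all large $E$. To each large eigenvalue $\lambda$ assign one
integer $E$ with $\lambda\in U_1(E)$, and put $X_\lambda=R_\alpha$. By \eqref{proj} we
have $\|P'\|_{R_\alpha}\leq4K$. Hence $\|P_\lambda\|_{X_\lambda}\leq16K+8$.

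\textit{Step 3.} It remains to check condition (i) of Theorem~\ref{crit}. A point $n$
can belong to $R$ only if $|D(n,t)-E|\leq8v$. This leaves at most $17v$ values of
$E$, and for each of them $n$ lies in at most one cluster. So it suffices to bound
the number of eigenvalues of $H_\alpha$ in $U_3$.

On the span of the corresponding eigenvectors we have
$\|(H_\alpha-E)f\|\leq3vK\|f\|$, and hence $\|(D-E)f\|\leq4vK\|f\|$. The dimension of
this span is therefore at most the number of points $n\in\Omega_\alpha$ with
$|D(n,t_0)-E|\leq4vK$. On a line this number is bounded in terms of $K$, $v$ and
$\Gamma$.

The finitely many remaining eigenvalues are simple for almost all $t$ by
Lemma~\ref{simple}. For them any one-point sets $X_\lambda$ will do.
Theorem~\ref{crit} gives (ii).
\end{proof}

We now draw some consequences.

\begin{corollary}\label{dich}
For $d\geq2$ the following assertions are equivalent:
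\begin{itemize}
\item[(i)] the lattice $\Gamma$ is rational;
\item[(ii)] for every smooth $q$ the operator $L_t$ has the Riesz basis property for
almost all $t$;
\item[(iii)] for every trigonometric polynomial $q$ it has this property for at least
one $t$.
\end{itemize}
If $\Gamma$ is not rational, the potentials for which the property fails for all $t$
are dense in $C^\infty$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is obvious.

Suppose that $q_m\neq0$ and $q_{jm}=0$ for all $j<0$, as in Gasymov's class
\cite{Ga}. Then the matrix of $L^m_{1/2}$ is triangular. Its diagonal entries with
indices $-1$ and $0$ both equal $\lambda=|m|^2/4+q_0$. The entry of the resolvent
joining these indices is $-q_m(\lambda-z)^{-2}$. This is a double pole, so
$\varkappa(L^m_{1/2})=\infty$.

Now let $\Gamma$ be not rational, and let $p$ be a trigonometric polynomial. There is
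an irrational direction $m$ with $p_{jm}=0$ for all $j\neq0$. By Theorem~\ref{nec},
for $q=p+\delta e^{im\cdot x}$, $\delta\neq0$, the property fails for every $t$.
\end{proof}

\begin{corollary}
Let $d\geq2$, and let $L_t$ have the Riesz basis property. If $m$ is an irrational
direction, then the periodic and the antiperiodic Sturm--Liouville problems with the
potential $q^m$ both have this property. If $t=0$, then the periodic problem has it
for every direction $m$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{nec} with $\theta=0$ and $\theta=1/2$.
\end{proof}

Thus the conditions of \cite{SV}, such as $q_{2jm}\asymp q_{-2jm}$, become necessary
for the multidimensional problem whenever $q^m$ satisfies the hypotheses of that
paper. In an irrational direction they are necessary at every quasimomentum.
Similarly, by \cite{DM1}, if $q^m=ae^{-i|m|x}+be^{i|m|x}$ with $ab\neq0$ for some
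irrational $m$, then $|a|=|b|$ is necessary. On the other hand, for a rectangular
lattice condition (iii) of Theorem~\ref{two} holds for all potentials
$p(x_1,x_2)+f_1(x_1)+f_2(x_2)$ with real $p$ and arbitrary complex $f_1,f_2$.

Finally, we obtain an expansion in individual Bloch functions in the whole space. For
$f\in L_2(\mathbb R^d)$ let
$f_t(x)=\sum_{a\in2\pi\Gamma^*}f(x+a)e^{-it\cdot a}$ be its Gelfand transform. Let
$dt$ be the normalized measure on $\mathcal B$. Order the eigenvalues of $L_t$ by
their real and then by their imaginary parts, and let $P_j(t)$ be the corresponding
projections.

\begin{corollary}
Let $\Gamma$ be rational, or let $d=2$ and condition {\rm(iii)} of
Theorem~\ref{two} hold. Then there are increasing measurable sets $\mathcal B_K$,
whose union has full measure in $\mathcal B$, such that
\[
f=\lim_{K\to\infty}\ \sum_{j=1}^\infty\int_{\mathcal B_K}P_j(t)f_t\,dt
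\qquad\text{for all } f\in L_2(\mathbb R^d).
\]
The projections have rank one, the series converges unconditionally in
$L_2(\mathbb R^d)$, and the limit is taken in the same norm.
\end{corollary}

\begin{proof}
Let $\mathcal B_K$ consist of those $t$ for which the spectrum is simple and all
finite sums of distinct projections $P_j(t)$ have norm at most $K$. By
Theorems~\ref{main} and~\ref{two}, these sets exhaust $\mathcal B$ up to a null set.
On $\mathcal B_K$ the series $\sum P_j(t)f_t$ converges unconditionally to $f_t$, and
its partial sums have norm at most $K\|f_t\|$. It remains to use the unitarity of the
Gelfand transform and the dominated convergence theorem.
\end{proof}

\begin{remark}
The exceptional set in Theorem~\ref{main} can be dense. Let $\Gamma=\mathbb Z^d$,
$d\geq2$, and let $\omega$ have rationally independent coordinates. Put
$q_k=e^{-|k|}$ for $k\cdot\omega>0$ and $q_k=0$ otherwise. By Theorem~\ref{nec} and
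the proof of Corollary~\ref{dich}, the Riesz basis property fails on all the
hyperplanes $t\cdot m\in|m|^2/2+\mathbb Z$, where $m$ runs over the directions.
\end{remark}

\begin{remark}
The exponent $s$ in \eqref{param} is not meant to be optimal. For $d\geq3$ and a
lattice which is not rational we have proved only the necessary condition of
Theorem~\ref{nec}, and we do not claim that it is sufficient.
\end{remark}

\end{document}
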